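\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The exact modulus of stability]{The exact modulus of stability in Burkholder's inequality and in the $L^p$ bounds for second order Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60G44, 60G46, Secondary: 42B15, 42B20}
\keywords{martingale, differential subordination, Beurling--Ahlfors operator, stability, best constant}

\begin{abstract}
For every $p\neq2$ and every $\e$ we find the best bound for the $L^p$ distance between $|Tf|$ and $(p^*-1)|f|$ under the assumption $\|Tf\|_p\ge(p^*-1-\e)\|f\|_p$. The bound is the same for the Beurling--Ahlfors operator, for its real and imaginary parts, and for differentially subordinate martingales. It gives the best constants in the stability theorem of Ba\~nuelos and Os\c ekowski and settles their question on the order of these constants as $p\downarrow1$. Among quotients of quadratic forms bounded by one, we characterize the multipliers of norm $p^*-1$ and show that the bound is exact for each of them.
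\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results for Fourier multipliers}

A sharp inequality may have no extremal functions and still force a rigid structure on the functions which nearly attain its constant. Motivated by a result of Melas on the dyadic maximal operator, Ba\~nuelos and Os\c ekowski \cite{BO} found such a structure for martingale transforms and for Fourier multipliers. For later work on maximal operators, see \cite{KO}.

Throughout, $1<p<\infty$, $p^*=\max\{p,p/(p-1)\}$ and $K=p^*-1$. The multipliers $T_m$ considered in \cite{BO} come from \cite{BBB} and have the symbols
\begin{equation}\label{levy}
m(\xi)=\frac{\int\langle\xi,\theta\rangle^2\psi(\theta)\,\mu(d\theta)}{\int\langle\xi,\theta\rangle^2\,\mu(d\theta)},
\end{equation}
where $\mu$ is a finite measure on the unit sphere of $\R^d$ and $|\psi|\le1$. Their $L^p$ norms are at most $K$. By \cite{GMS}, equality holds for the real and imaginary parts of the Beurling--Ahlfors operator $B$, whose symbol is $\bar\xi/\xi$, $\xi\in\C$. The main theorem of \cite{BO} says that for $p\ne2$ the condition
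\begin{equation}\label{hyp}
\|T_mf\|_p\ge(K-\e)\|f\|_p
\end{equation}
implies
\begin{equation}\label{old}
\big\||T_mf|-K|f|\big\|_p\le C_p\,\e^{1/\max\{p,2\}}\|f\|_p,
\end{equation}
where
\[
C_p=\frac{(p/(p-1))^{(3-p)/2}}{(1-p(1-1/p)^{p-1})^{1/2}}\ \ (p<2),\qquad
C_p=(p-1)\Big[\frac{2pe}{(p-2)(e-2)}\Big]^{1/p}\ \ (p>2).
\]
It is also shown there that the powers of $\e$ are optimal, that $C_p$ has the right order as $p\to2$ and as $p\to\infty$, and that stability fails for $p=2$. The order as $p\downarrow1$ was left open: $C_p$ grows like $(p-1)^{-3/2}|\log(p-1)|^{-1/2}$, while the examples of \cite{BO} give $(p-1)^{-1}$.

The operator $B$ itself is not of the form \eqref{levy}. Agazzi et al.\ \cite{Ag} recently proved Iwaniec's conjecture that its norm is $K$, and Domelevo and Petermichl \cite{DP} then found the associated Bellman function. The stability problem is therefore meaningful for $B$ as well.

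We shall replace the right-hand side of \eqref{old} by the best possible function of $\e$, for a class which contains both \eqref{levy} and $B$. Let $\mathcal Q$ consist of the symbols
\[
m=P/Q,\qquad |P|\le Q\ \text{ on }\R^d,
\]
where $Q\not\equiv0$ is a real quadratic form and $P$ is a quadratic form with complex coefficients. The operators $T_m$ act on complex-valued functions. Put
\[
E(m)=\{m(\xi):Q(\xi)\ne0,\ |m(\xi)|=1\}.
\]
To describe the optimal bound, for $\sigma,\tau\in[0,1)$ let
\[
M(\sigma)=(1-\sigma)(K+\sigma)^{p-1},\qquad N(\tau)=(1-\tau)(1+K\tau)^{p-1},
\]
and define the point $\Gamma(\sigma,\tau)=(\Gamma_1,\Gamma_2)$ by
\[
\Gamma_1=\frac{M(\sigma)\tau^p+N(\tau)}{M(\sigma)+N(\tau)\sigma^p},\qquad
\Gamma_2=\frac{M(\sigma)(1-\tau)^p+N(\tau)(1-\sigma)^p}{M(\sigma)+N(\tau)\sigma^p}.
\]
For $p\neq2$ these points form a subset $\Gamma$ of $(0,1)\times(0,2)$ which accumulates at $(1,0)$. Let $\Psi_p$ be the least concave nonincreasing function on $[0,1)$ whose graph lies on or above $\Gamma$, and set
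\[
\omega_p(\e)=K\,\Psi_p\big((1-\e/K)^p\big)^{1/p},\qquad 0<\e\le K.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $p\ne2$ and $m\in\mathcal Q$.

(i) If $0<\e\le K$ and $f\in L^p(\R^d)$ satisfies \eqref{hyp}, then
\begin{equation}\label{new}
\big\||T_mf|-K|f|\big\|_p\le\omega_p(\e)\|f\|_p.
\end{equation}

(ii) If $0\in\conv E(m)$, then $\|T_m\|_{L^p\to L^p}=K$, and for no $\e\in(0,K]$ can $\omega_p(\e)$ be replaced by a smaller number. This applies in particular to $B$, $\Re B$ and $\Im B$.

(iii) If $0\notin\conv E(m)$, then $\|T_m\|_{L^p\to L^p}<K$. Hence no nonzero $f$ satisfies \eqref{hyp} when $\e$ is small.
\end{theorem}

Thus all multipliers in $\mathcal Q$ of norm $K$ have the same modulus of stability. For each of them the best constant in \eqref{old} is
\[
c_p=\sup_{0<\e\le K}\e^{-1/\max\{p,2\}}\omega_p(\e).
\]
The next theorem evaluates it.

\begin{theorem}\label{const}
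(i) Let $1<p<2$ and
\[
\kappa_p=\frac1{p-1}\sqrt{\frac{2p}{2-p}}.
\]
Then $\omega_p(\e)\sim\kappa_p\e^{1/2}$ as $\e\to0$, and $c_p=\kappa_p$ for $1<p\le5/4$. In the whole range,
\begin{equation}\label{cp}
c_p^2=K\sup_{0\le\sigma,\tau<1}\frac{\Gamma_2^{2/p}}{1-\Gamma_1^{1/p}},\qquad
\kappa_p\le c_p\le\tfrac32\kappa_p.
\end{equation}
Moreover, $c_p/\kappa_p\to(2-2\log2)^{-1/2}>1$ as $p\uparrow2$.

(ii) Let $2<p<\infty$ and
\[
\gamma_p=\min\big\{p(1-1/p)^{p-1}-1,\ 1-p^{2-p}\big\}.
\]
Then
\[
c_p=\Big(\frac{p(p-1)^{p-1}}{\gamma_p}\Big)^{1/p},
\]
and $\omega_p(\e)\sim c_p\e^{1/p}$ as $\e\to0$. The two terms defining $\gamma_p$ agree at a single exponent $p_0\in(4,5)$. In the definition of $\Psi_p$, the set $\Gamma$ may be replaced by the curve $\Gamma(0,\cdot)$ if $p\le p_0$, and by the curve $\Gamma(\cdot,0)$ if $p\ge p_0$.
\end{theorem}

Part (i) answers the question of \cite{BO}: we have $c_p\sim\sqrt2/(p-1)$ as $p\downarrow1$. For $5/4<p<2$ we have no closed form for the supremum in \eqref{cp}. The threshold $5/4$ is not claimed to be optimal, but the last assertion of (i) shows that it cannot be replaced by $2$.

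The proof of (ii) gives the following inequality with a remainder term:
\begin{equation}\label{rem}
\|T_mf\|_p^p+\gamma_p\big\||T_mf|-(p-1)|f|\big\|_p^p\le(p-1)^p\|f\|_p^p,\qquad p>2.
\end{equation}
Here $\gamma_p$ is best possible whenever $T_m$ has norm $p-1$. As an example, take $p=3$. Then $c_3=36^{1/3}\approx3.30$, whereas $C_3\approx5.66$. With $s=1-\tau$ we have $\Gamma(0,\tau)=(1-\frac34s,\,2s^3-3s^2+\frac94s)$, and so
\[
\Psi_3(1-\tfrac34s)=\begin{cases}2s^3-3s^2+\frac94s,&0<s\le\frac14,\\ \frac18(1+9s),&\frac14\le s\le1,\\ \frac54,&1\le s\le\frac43.\end{cases}
\]

In \S2 we reduce the martingale version of the problem to an extremal problem with one integral constraint, and we solve the latter. This also proves Theorem \ref{const}. Theorem \ref{main} is proved in \S3. The first order Riesz transforms, which are also studied in \cite{BO}, are not considered here.

\section{Sharp stability for martingales}

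\subsection{Setting, statement and method}
Let $X,Y$ be c\`adl\`ag martingales with values in a separable Hilbert space. Recall that $Y$ is differentially subordinate to $X$ if $[X,X]-[Y,Y]$ is nonnegative and nondecreasing. We write $\|X\|_p=\sup_t\|X_t\|_p$.

\begin{theorem}\label{mart}
Let $p\ne2$ and $0<\e\le K$. If $X,Y$ are $L^p$-bounded, $Y$ is differentially subordinate to $X$, and $\|Y\|_p\ge(K-\e)\|X\|_p$, then
\[
\big\||Y_\infty|-K|X_\infty|\big\|_p\le\omega_p(\e)\|X\|_p.
\]
For each $\e$ the bound is best possible, even for transforms of real discrete-time martingales by deterministic sequences of signs.
\end{theorem}

We use Burkholder's function
\[
U_p(x,y)=(|y|-K|x|)(|x|+|y|)^{p-1}.
\]
For any $L^p$-bounded $X,Y$ with $Y$ differentially subordinate to $X$, one has
\begin{equation}\label{burk}
\E U_p(X_\infty,Y_\infty)\le0.
\end{equation}
This is the key step in the proof of $\|Y\|_p\le K\|X\|_p$ given by Burkholder \cite{Bu} and, in continuous time, by Wang \cite{W}. The localizing stopping times are removed by Doob's inequality and dominated convergence.

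It is convenient to use the variables $a=K|x|$ and $b=|y|$. Put
\[
W(a,b)=(b-a)(a+Kb)^{p-1}=K^{p-1}U_p(x,y).
\]
A pair $(a,b)$ of nonnegative $L^p$ functions on a measure space is called \emph{admissible} if $\|a\|_p>0$ and $\int W(a,b)\le0$. Its \emph{position} is the point
\[
\Pi(a,b)=\Big(\frac{\|b\|_p^p}{\|a\|_p^p},\ \frac{\|a-b\|_p^p}{\|a\|_p^p}\Big).
\]
An admissible pair satisfies
\begin{equation}\label{strict}
\|b\|_p\le\|a\|_p,\quad\text{with equality only if }a=b.
\end{equation}
This follows from Burkholder's pointwise majorization. It is also contained in \eqref{ED} and \eqref{point} below, whose proofs do not depend on it.

Note that $W(\sigma,1)=M(\sigma)$ and $W(1,\tau)=-N(\tau)$. So the pair which equals $(1,\tau)$ on an atom of mass $M(\sigma)$ and $(\sigma,1)$ on an atom of mass $N(\tau)$ has $\int W=0$. Its position is $\Gamma(\sigma,\tau)$. By \eqref{strict} and $|a-b|^p\le a^p+b^p$, it lies in $(0,1)\times(0,2)$. It tends to $(1,0)$ when one parameter tends to $1$ and the other is fixed. Normalizing the masses so that $\|a\|_p=1$ and taking weighted disjoint unions, we see that every point of $\conv\Gamma$ is the position of a pair on a finite set with $\int W=0$.

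We show first that martingales approach all these positions, and then that no admissible pair does better.

\subsection{A family of discrete-time examples}
The construction is a variant of the staircase examples of Burkholder and of \cite[\S2.2]{BO}. It allows several exit directions and complex transforming sequences.

\begin{lemma}\label{example}
Let $v_1,\dots,v_J$ be unimodular numbers whose convex hull contains $0$. Every point of $\conv\Gamma$ is a limit of positions $\Pi(K|F_\infty|,|G_\infty|)$, where $F$ is a martingale on a finite probability space, $F_0=0$, and $G$ is its transform by a deterministic sequence with values in $\{v_1,\dots,v_J\}$. If the $v_j$ are real, then so are $F$ and $G$.
\end{lemma}

\begin{proof}
After discarding some $v_j$, we have $\sum\theta_jv_j=0$ with $\theta_j>0$ and $\sum\theta_j=1$. Represent the given point by a pair with values $(a_i,b_i)$ on atoms of masses $\nu_i$, with $\int W=0$. By homogeneity we may assume $a_i/K+b_i=1$ and $\sum\nu_i=1$.

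Suppose that $p<2$ and put $s_i=b_i$. The condition $\int W=0$ becomes $\sum\nu_is_i=1/p$. Enumerate the pairs $(i,j)$ by $l=1,\dots,l_0$, fix a small $\delta>0$, and set
\[
\rho_l=\nu_i\theta_j,\qquad e_l=s_i(1,v_j),\qquad z_l=(1,0)+\delta(\rho_1e_1+\dots+\rho_le_l).
\]
Then $z_0=(1,0)$ and $z_{l_0}=(1+\delta/p)z_0$.

A \emph{cycle} consists of $l_0$ martingale steps. At step $l$ the pair $(F,G)$ moves from $z_{l-1}$ to $z_l$ with probability $(1+\delta\rho_l)^{-1}$. Otherwise it moves to $z_{l-1}-e_l$ and is stopped. The probability of being stopped at step $l$ is $\delta\rho_l+O(\delta^2)$, and in that case $(K|F|,|G|)=(a_i,b_i)+O(\delta)$. The probability $\pi$ of completing the cycle is $1-\delta+O(\delta^2)$. Hence
\[
\pi(1+\delta/p)^p=1+O(\delta^2).
\]
Run $n=\lceil\delta^{-3/2}\rceil$ cycles, each one dilated by $1+\delta/p$ relative to the preceding one. Since $n\delta^2\to0$ and $n\delta\to\infty$, every continuous $p$-homogeneous function $\Phi$ satisfies
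\[
\E\Phi(K|F_\infty|,|G_\infty|)=n\delta\Big(\sum_i\nu_i\Phi(a_i,b_i)+o(1)\Big)\qquad(\delta\to0).
\]
To start from the origin, first take the $J$ symmetric steps $\pm\theta_j(1,v_j)$, stopping at the first minus sign. The process reaches $z_0$ with probability $2^{-J}$. The last expectation is therefore multiplied by $2^{-J}$ and changed by $O(1)$. Taking $\Phi=a^p$, $b^p$ and $|a-b|^p$ proves the claim.

For $p>2$ put $s_i=a_i/K$, so that again $\sum\nu_is_i=1/p$. Apply the same construction to $(G,F)$, with $\bar v_j$ in place of $v_j$.
\end{proof}

\subsection{Proof of Theorem \ref{mart}}

\begin{lemma}\label{dual}
Let $0\le x<1$.

(i) If $(x',y')$ is the position of an admissible pair and $x'\ge x$, then $y'\le\Psi_p(x)$.

(ii) We have $\Psi_p(x)=\sup\{y':(x',y')\in\conv\Gamma,\ x'>x\}$.
\end{lemma}

\begin{proof}
Let $s\mapsto\alpha-\beta s$, with $\beta\ge0$, be a supporting line of $\Psi_p$ at $x$. The statement that this line lies on or above $\Gamma(\sigma,\tau)$ is equivalent to
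\begin{equation}\label{sep}
\frac{\beta+(1-\sigma)^p-\alpha\sigma^p}{M(\sigma)}\le\frac{\alpha-\beta\tau^p-(1-\tau)^p}{N(\tau)}.
\end{equation}
Let $C$ be the supremum of the left side over $\sigma$. It is finite by \eqref{sep}, and it is positive, as $\sigma=0$ shows. The inequality
\[
|a-b|^p\le\alpha a^p-\beta b^p+CW(a,b)
\]
holds at all points $(\sigma,1)$ and $(1,\tau)$. By homogeneity and continuity it holds for all $a,b\ge0$. Integration gives $y'\le\alpha-\beta x'\le\Psi_p(x)$, which is (i).

Denote the supremum in (ii) by $\widetilde\Psi(x)$. By (i), $\widetilde\Psi\le\Psi_p$. The function $\widetilde\Psi$ is concave and nonincreasing, hence continuous on $(0,1)$. Since $\widetilde\Psi(x)\ge\Gamma_2$ for all $x<\Gamma_1$, its graph lies on or above $\Gamma$. Thus $\widetilde\Psi\ge\Psi_p$.
\end{proof}

The inequality of Theorem \ref{mart} follows from \eqref{burk} and Lemma \ref{dual}(i), with $x=(1-\e/K)^p$. Its sharpness follows from Lemma \ref{dual}(ii) and Lemma \ref{example}, with $v_1=1$, $v_2=-1$. We have also shown that
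\begin{equation}\label{omega}
\omega_p(\e)=\sup\Big\{K\frac{\|a-b\|_p}{\|a\|_p}:\ (a,b)\text{ admissible},\ \frac{\|b\|_p}{\|a\|_p}\ge1-\frac\e K\Big\}.
\end{equation}

\subsection{Proof of Theorem \ref{const} for $1<p<2$}
Write $k=p-1=1/K$. Define $D$ and $g$ on $[-1,1/k]$ by
\[
D(w)=(1+w)^p-(1-kw)^p-p^2w=\tfrac12p^2k(1-k)\,w^2g(w),\qquad g(0)=1.
\]
We have $D(0)=D'(0)=0$, and
\[
D''(w)=pk\big[(1+w)^{k-1}-k^2(1-kw)^{k-1}\big]
\]
is decreasing. Since $g(w)=\frac2{D''(0)}\int_0^1(1-t)D''(tw)\,dt$, the function $g$ is continuous and decreasing. Its minimum is
\[
g(1/k)=\frac{2(e^L-1)}{1-k},\qquad L=L(k)=-k\log k-(1-k)\log(1+k).
\]
Here $L'=\log(p/k)-2/p$ and $L''=(k-1)/(kp^2)<0$. Also $L(0)=L(1)=0$. So $L>0$ on $(0,1)$, and $g$ is positive.

The argument of \cite{BO} amounts to using $g\ge g(1/k)$. For small $k$ we need a lower bound which is tangent to $g$ at $0$. Its form is suggested by Kemperman's proof \cite{Ke} of Pinsker's inequality.

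\begin{lemma}\label{weight}
Let $0<k\le1/4$ and $\vartheta=\frac{1-k+k^2}{3(1-k)}\in(0,1)$. Then
\[
g(w)\ge(1+\vartheta w)^{k-1},\qquad -1\le w\le1/k.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: strict inequality at $w=1/k$.} This is equivalent to $S>R$, where
\[
S=\frac{1-e^{-L}}k,\qquad R=\frac{1-k}2\Big(\frac{3(1-k^2)}{1+2k-2k^2}\Big)^{1-k}.
\]
At $k=1/4$ we have $S=4-5^{3/4}>0.65>\frac38(45/22)^{3/4}=R$. It suffices to show that $S/R$ decreases on $(0,1/4]$.

On this interval $L'\ge\log5-8/5>0$, and so $L\le L(1/4)<0.18$. Using $e^L-1\ge L$ and $\log p\le kp^{-1/2}$, we get
\[
-(\log S)'\ge\frac{L-kL'}{kL}=\frac{2k/p-\log p}{kL}\ge\frac{2/p-p^{-1/2}}{0.18}\ge4.8-4k.
\]
For the last bound, note that $2/p-p^{-1/2}$ exceeds $0.7$ at $p=5/4$ and has derivative at most $-0.78$ on $[1,5/4]$. On the other hand,
\begin{align*}
-(\log R)'&=\frac1{1-k}+\log\frac{3(1-k^2)}{1+2k-2k^2}+\frac{2k}{1+k}+\frac{(1-k)(2-4k)}{1+2k-2k^2}\\
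&\le(1+\tfrac43k)+1.1+2k+(2-5k)=4.1-\tfrac53k.
\end{align*}
This is less than $4.8-4k$, which completes the step.

\emph{Step 2: the other values of $w$.} Let $-1<w<1/k$ and $\varphi(t)=(1+tw)^{k-1}$. Put $\ell(t)=1-t$ on $(0,1]$ and $\ell(t)=-(k+t)$ on $[-k,0]$. Taylor's formula and a direct calculation give
\[
g(w)=\frac{\int\varphi\ell}{\int\ell},\qquad\int\ell=\frac{1-k^2}2,\qquad\int t\ell(t)\,dt=\frac{1+k^3}6=\vartheta\int\ell.
\]
Expanding $\varphi$ about $\vartheta$, we obtain
\[
g(w)-\varphi(\vartheta)=\frac{2(2-k)}p\,w^2\int_{-k}^1(1+sw)^{k-3}A(s)\,ds,
\]
where $A(s)=\int_{-k}^s(s-t)\ell(t)\,dt$ for $s\le\vartheta$ and $A(s)=\int_s^1(t-s)\ell(t)\,dt$ for $s\ge\vartheta$. The two formulas agree at $\vartheta$. The function $A$ is negative on $(-k,0]$, convex on $[0,\vartheta]$ and positive on $[\vartheta,1)$. Hence $A(s)$ has the sign of $s-s_0$ for some $s_0\in(0,\vartheta)$.

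For $w\ne0$, the difference $g(w)-\varphi(\vartheta)$ has the sign of
\[
\int_{-k}^1\Big(\frac{1+s_0w}{1+sw}\Big)^{3-k}A(s)\,ds.
\]
The $w$-derivative of the fraction has the sign of $s_0-s$, so this integral decreases with $w$. By Step 1 it is positive near $1/k$. Therefore it is positive on all of $(-1,1/k)$.
\end{proof}

\begin{proof}[Upper bounds]
Let $(a,b)$ be admissible, with $\|b\|_p\ge(1-k\e)\|a\|_p$. Put $\rho=(ka+b)/p$ and normalize so that $\|\rho\|_p=1$. Then
\[
a=\rho(1+w),\qquad b=\rho(1-kw),\qquad -1\le w\le1/k.
\]
Expectations and norms of functions of $w$ will refer to the probability measure with density $\rho^p$. Admissibility means that $\E w\ge0$. Hence
\begin{equation}\label{ED}
\E D(w)\le\|a\|_p^p-\|b\|_p^p\le pk\e\|1+w\|_p^p.
\end{equation}
Let $V>0$ satisfy $V^{p-2}\le g(w)$. H\"older's inequality gives $\|w\|_p^2\le\E[w^2g(w)]\,\|V\|_p^{2-p}$. Since $\|a-b\|_p=p\|w\|_p$, we conclude that
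\begin{equation}\label{hold}
K^2\frac{\|a-b\|_p^2}{\|a\|_p^2}\le\kappa_p^2\,\e\,\Big(\frac{\|V\|_p}{\|1+w\|_p}\Big)^{2-p}.
\end{equation}
The function $t\mapsto\E(1+tw)^p$ is convex on $[0,1]$ with nonnegative derivative at $0$, so it is nondecreasing. We now make three choices of $V$ and use \eqref{omega}.

First, if $k\le1/4$, Lemma \ref{weight} allows $V=1+\vartheta w$. This gives $c_p\le\kappa_p$.

Second, a constant $V$ gives
\begin{equation}\label{crude}
c_p^2\le\kappa_p^2/g(1/k).
\end{equation}
By concavity, $L/(1-k)$ increases with $k$. Hence for $k\ge1/4$ we have $g(1/k)\ge\frac83L(1/4)>\frac49$, and $c_p\le\frac32\kappa_p$.

Third, take $V=g(w)^{-1/(2-p)}$. This is a bounded continuous function of $w$ which equals $1$ at $0$. By \eqref{ED}, $\E w^2=O(\e)$ uniformly in the pair. So the last factor in \eqref{hold} tends to $1$ uniformly as $\e\to0$, and $\limsup_{\e\to0}\e^{-1/2}\omega_p(\e)\le\kappa_p$.
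\end{proof}

\begin{proof}[Sharpness and the formula for $c_p$]
Take $\rho=1$ and $w=\pm\eta$ with equal probabilities. Define $\e$ by $\|b\|_p=(1-k\e)\|a\|_p$. Since $\|1+tw\|_p=1+\frac12kt^2\eta^2+O(\eta^4)$, we have
\[
\e\sim\tfrac12p(1-k)\eta^2,\qquad K\|a-b\|_p/\|a\|_p\sim p\eta/k\sim\kappa_p\e^{1/2}
\]
as $\eta\to0$. All small $\e$ arise in this way. Thus $\omega_p(\e)\sim\kappa_p\e^{1/2}$ and $c_p\ge\kappa_p$.

Let $\Lambda$ be the supremum in \eqref{cp}. Clearly $K\Lambda\le c_p^2$. The positions of the pairs just used belong to $\Gamma$, so $\Lambda\ge k\kappa_p^2=2p/(k(1-k))$. The function
\[
\phi(x)=\big[\Lambda(1-x^{1/p})\big]^{p/2}
\]
is decreasing, and differentiation shows that it is concave for $x\ge x_1=(2k/p)^p$. Moreover $\phi(x_1)\ge(2/k)^{p/2}\ge2$, where the last step follows from $\log(1/k)\ge1-k$. Hence $\min\{\phi,2\}$ is concave and nonincreasing, and its graph lies on or above $\Gamma$. Therefore $\Psi_p\le\phi$, that is, $c_p^2\le K\Lambda$.

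Finally, let $p\uparrow2$. Then $g(1/k)\to-2L'(1)=2-2\log2$, so \eqref{crude} gives
\[
\limsup c_p^2/\kappa_p^2\le(2-2\log2)^{-1}.
\]
For $\tau=0$ and fixed $\sigma$ close to $1$, we have $\Gamma_2\to2(1-\sigma)$ and $1-\Gamma_1\sim(2-p)h(\sigma)$, where
\[
h(\sigma)=1-\sigma-(1-\sigma^2)\log(1+\sigma)-\sigma^2\log\sigma.
\]
By \eqref{cp}, $\liminf c_p^2/\kappa_p^2\ge(1-\sigma)/h(\sigma)$. The right side tends to $(2-2\log2)^{-1}$ as $\sigma\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{const} for $2<p<\infty$}
Now $K=p-1$. Put $A_p=p(1-1/p)^{p-1}$. Then
\[
(\log A_p)'=\frac2p+\log\Big(1-\frac1p\Big)\ge\frac{p-2}{p(p-1)},
\]
so $A_p>1$ and $\gamma_p>0$. To compare the two terms in $\gamma_p$, let $\chi(p)=A_p+p^{2-p}$, and recall that $A_p/p$ decreases to $1/e$. On $(2,3]$ we have $\chi<p/2+2^{2-p}\le2$. On $[3,4]$ we have $\chi\le4p/9+3^{2-p}<2$. For $p\ge4$,
\[
\chi'(p)\ge\frac{p-2}{e(p-1)}-\frac{1+\log p}{p^2}>0,
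\]
and $\chi(5)=257/125$. So $\chi=2$ at a unique point $p_0\in(4,5)$. We have $\gamma_p=A_p-1$ for $p\le p_0$, and $\gamma_p=1-p^{2-p}$ for $p\ge p_0$.

\begin{lemma}
For all $a,b\ge0$,
\begin{equation}\label{point}
\gamma_p|a-b|^p\le a^p-b^p+p^{2-p}W(a,b).
\end{equation}
Equality holds for $a=0$ if $p\le p_0$, and for $b=0$ if $p\ge p_0$.
\end{lemma}

\begin{proof}
The assertions for $ab=0$ follow from the definition of $\gamma_p$. By homogeneity we may take $a=1+Kw$ and $b=1-w$, with $-1/K\le w\le1$. The right side minus the left side is
\[
H(w)=(1+Kw)^p-(1-w)^p-p^2w-\gamma_p|pw|^p.
\]
It is nonnegative at both endpoints, and $H(0)=H'(0)=0$. With $q=p-2$,
\[
\frac{H''(w)}{pK}=K^2a^q-b^q-\gamma_pp^2|a-b|^q,
\]
which is positive at $0$. It suffices to show that $H''$ changes sign at most once on each side of $0$.

For $w<0$ this is clear, since $H''$ is monotone there. For $w>0$ put $\tau=b/a\in[0,1)$. Then $H''$ has the sign of
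\[
K^2-\tau^q-\gamma_pp^2(1-\tau)^q.
\]
If $q\ge1$, this expression is concave in $\tau$ and positive at $\tau=1$, so it changes sign at most once. If $q<1$, the inequality between the means gives $p^{1-q}K^q\le(1-q)p+qK=2$. This says that $A_p\le2K/p$. Hence $\gamma_pp^2\le pq=K^2-1$, and the expression is nonnegative.
\end{proof}

\begin{proof}[The constant $c_p$]
Integrating \eqref{point} gives $\gamma_p\|a-b\|_p^p\le\|a\|_p^p-\|b\|_p^p$ for admissible pairs. Thus
\begin{equation}\label{lin}
\Psi_p(x)\le\frac{1-x}{\gamma_p},\qquad\omega_p(\e)^p\le\frac{K^p-(K-\e)^p}{\gamma_p}\le\frac{pK^{p-1}}{\gamma_p}\,\e.
\end{equation}
If $p\le p_0$, consider the two-atom pair with position $\Gamma(0,\tau)$, and let $\tau\to1$. The difference of the two sides of \eqref{point} vanishes at $(0,1)$ and is $O((1-\tau)^2)$ at $(1,\tau)$. So $1-\Gamma_1-\gamma_p\Gamma_2=O((1-\tau)^2)$, while $\Gamma_2$ is of exact order $1-\tau$. It follows that $\Psi_p(x)\sim(1-x)/\gamma_p$ as $x\to1$. If $p\ge p_0$, the same argument applies to $\Gamma(\sigma,0)$ with $\sigma\to1$. This proves the formula for $c_p$ and the asymptotics of $\omega_p$.
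\end{proof}

\begin{proof}[Reduction to one curve]
Suppose that the line $x\mapsto\alpha-\beta x$, with $\beta\ge0$, lies on or above the curve named in the theorem. We must show that it majorizes $\Psi_p$. The curve tends to $(1,0)$, so $\alpha\ge\beta$. If $\alpha\ge1/\gamma_p$, the claim follows from \eqref{lin}. Assume then that $0\le\beta\le\alpha\le1/\gamma_p$.

If $p\le p_0$, we have
\[
\beta(1-\sigma^p)+(1-\sigma)^p\le(\beta+1)M(\sigma)/M(0).
\]
Indeed, this inequality is affine in $\beta$, it is obvious for $\beta=0$, and for $\beta=1/\gamma_p$ it is \eqref{point} at $(\sigma,1)$. Hence the left side of \eqref{sep} is largest at $\sigma=0$.

If $p\ge p_0$, we have
\[
\alpha(1-\tau^p)-(1-\tau)^p\ge(\alpha-1)N(\tau).
\]
This is obvious for $\alpha=0$, and for $\alpha=1/\gamma_p$ it is \eqref{point} at $(1,\tau)$. Hence the right side of \eqref{sep} is smallest at $\tau=0$.

In both cases \eqref{sep} holds for all $\sigma$ and $\tau$, so the line lies on or above $\Gamma$.
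\end{proof}

\section{Proofs for Fourier multipliers}

\subsection{Proof of Theorem \ref{main}(i)}
By \S2, the inequalities \eqref{new} and \eqref{rem}, as well as $\|T_m\|_{L^p\to L^p}\le K$, follow from
\begin{equation}\label{int}
\int_{\R^d}U_p(f,T_mf)\,dx\le0,\qquad f\in L^p(\R^d).
\end{equation}
For $B$ this is proved, in periodic form, in \cite[Corollary 2]{Ag}. For the symbols \eqref{levy} and $p<2$ it is proved in \cite{BO}. When $p>2$, the projection argument of \cite{BO} needs a smaller function, convex in $y$, and so it does not give \eqref{int}.

We prove \eqref{int} for all of $\mathcal Q$ by means of an obstacle decomposition. Such decompositions go back to Br\'ezis and Strauss \cite{BS} and were applied to Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}. See also \cite{BSD}, which treats second order operators and mentions their role in Iwaniec's problem. We claim no novelty for this method or for the resulting upper bound on the norm. We shall need the remainder terms that it produces.

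A linear change of variables brings $Q$ to the form $\xi_1^2+\dots+\xi_n^2$. The polynomial $P$ is then bounded, hence constant, in the other variables. Inequality \eqref{int} and bounds on the norm pass from $\R^n$ to $\R^d$ by Fubini's theorem. Examples pass by multiplication with the indicator of a unit cube. So we assume from now on that $Q=|\xi|^2$. In particular, $T_m$ is a linear combination of second order Riesz transforms and is bounded on every $L^q$, $1<q<\infty$.

For $\eta>0$ let $T=T^\eta$ have the symbol $P(\xi)/(|\xi|^2+\eta)$. It is a contraction on $L^2$. Since $T^\eta=T_m(I-\eta(\eta-\Delta)^{-1})$, we have $T^\eta f\to T_mf$ in $L^p$ as $\eta\to0$. We write
\[
\langle f,g\rangle=\re\int f\bar g,\qquad\mathcal N(g)=\big(\|g\|_2^2-\|Tg\|_2^2\big)^{1/2}.
\]
By Plancherel's theorem, $\mathcal N$ is a seminorm dominated by the $L^2$ norm.

\begin{lemma}\label{obst}
Let $f\in L^2(\R^d)$ and $t>0$. There are $g,h\in L^2(\R^d)$ with $f=g+h$, and a set $\Omega$ of finite measure, such that
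\begin{itemize}
\item[(a)] $|g|\le t$ a.e., and $|g|=t$ a.e.\ on $\Omega$;
\item[(b)] $h$, $Th$ and $T^*h$ vanish a.e.\ outside $\Omega$;
\item[(c)] $\langle g,h\rangle\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $j_n(z)=t(\sqrt{|z|^2+n^{-2}}-n^{-1})$ is smooth and convex on $\C=\R^2$, and its gradient is Lipschitz. Let $u_n$ minimize the coercive convex functional
\[
\tfrac12\|\nabla u\|_2^2+\tfrac\eta2\|u\|_2^2+\int j_n(u)-\langle f,u\rangle
\]
on $H^1(\R^d;\C)$. Then $(\eta-\Delta)u_n+g_n=f$, where
\[
g_n=\nabla j_n(u_n)=tu_n(|u_n|^2+n^{-2})^{-1/2}\in H^1.
\]
Thus $u_n\in H^2$, and
\[
\langle f-g_n,g_n\rangle=\eta\langle u_n,g_n\rangle+\sum_i\int D^2j_n(u_n)[\partial_iu_n,\partial_iu_n]\ge0.
\]
So $(g_n)$ is bounded in $L^2$ and $(u_n)$ is bounded in $H^2$. Along a subsequence, $g_n\to g$ weakly in $L^2$, and $u_n\to u$ weakly in $H^2$ and almost everywhere. Put $h=(\eta-\Delta)u$ and $\Omega=\{u\ne0\}$.

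We have $|g_n|\le t$, and $g_n\to tu/|u|$ a.e.\ on $\Omega$. This gives (a) and $|\Omega|<\infty$. Weak lower semicontinuity of the norm gives $\|g\|_2^2\le\langle f,g\rangle$, which is (c). Finally, $h$, $Th$ and $T^*h$ are linear combinations of $u$ and its second derivatives. The gradient of a Sobolev function vanishes a.e.\ on its zero set, and applying this twice gives (b).
\end{proof}

By continuity it suffices to prove \eqref{int} with $T$ in place of $T_m$, for $f\in C_0^\infty$. Write $F=Tf$ and $r=|f|+|F|$. We use the integral representations of $U_p$ from Baernstein and Montgomery-Smith \cite{BM}. Each is checked by direct integration. In each, $\int_0^\infty t^{p-3}|u_t|\,dt\le Cr^p$, so Fubini's theorem applies.

\begin{proof}[Proof of \eqref{int} for $p<2$]
Let $u_t=|F|^2-|f|^2$ where $r\le t$, and $u_t=t^2-2t|f|$ where $r>t$. Then
\begin{equation}\label{mellin}
\int_0^\infty t^{p-3}u_t\,dt=\frac2{p(2-p)}U_p(f,F).
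\end{equation}
Apply Lemma \ref{obst} to $f$. Let $\Sigma$ be the symmetric difference of $\Omega$ and $\{r>t\}$, and put
\[
q_t=|F|^2-(t-|f|)^2=(r-t)(|F|+t-|f|).
\]
On $\Sigma$ we have $|f|\le t$, so the last factor is nonnegative there. Consequently
\[
-u_t=(|f|^2-|F|^2)1_{\Omega^c}+(2t|f|-t^2)1_\Omega+|q_t|1_\Sigma.
\]
Outside $\Omega$ we have $f=g$ and $F=Tg$. Therefore
\[
\mathcal D(t):=-\int u_t=\mathcal N(g)^2+\int_\Omega|Tg|^2+2\int_\Omega(t|f|-t^2)+\int_\Sigma|q_t|.
\]
By (c), $t^2|\Omega|\le\int_\Omega\re f\bar g$. Write $f=|f|f'$ with $|f'|=1$. On $\Omega$ we have $2(t|f|-\re f\bar g)=t^{-1}|f|\,|g-tf'|^2$. Hence
\begin{equation}\label{deficit}
\mathcal D(t)\ge\mathcal N(g)^2+\int_\Omega\Big(|Tg|^2+\frac{|f|}t|g-tf'|^2\Big)+\int_\Sigma|q_t|\ge0,
\end{equation}
and \eqref{mellin} completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{int} for $p>2$]
Now let $u_t=((|F|-t)^2-|f|^2)1_{\{r>t\}}$. Then
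\[
\int_0^\infty t^{p-3}u_t\,dt=\frac2{p(p-1)(p-2)}U_p(f,F).
\]
We have $u_t\le(|F|-t)^2-|f|^2$ everywhere, and $u_t\le0$ where $|F|\le t$. Apply Lemma \ref{obst} to $F$, so that $F=g+h$. Outside $\Omega$ we have $|F|\le t$, and on $\Omega$ we have $||F|-t|\le|h|$. Thus
\[
\int u_t\le\|h\|_2^2-\|f1_\Omega\|_2^2.
\]
The right side is nonpositive, because (c) and (b) give
\[
\|h\|_2^2\le\langle Tf,h\rangle=\langle f1_\Omega,T^*h\rangle\le\|f1_\Omega\|_2\|h\|_2.\qedhere
\]
\end{proof}

\subsection{Sharpness: proof of Theorem \ref{main}(ii)}
We transfer the examples of Lemma \ref{example} by separating frequencies, as in Bourgain \cite{Bo} and in \cite{GMS}. Let $m(\xi)=v$, let $A\subset\R^d$ have finite measure, and let $\chi$ be a bounded $2\pi$-periodic function of mean zero. Put $h_n(x)=1_A(x)\chi(n\,\xi\cdot x)$. We claim that
\begin{equation}\label{osc}
\|T_mh_n-vh_n\|_p\to0\qquad(n\to\infty).
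\end{equation}
For $\chi(s)=e^{ijs}$ with $j\ne0$, convergence in $L^2$ follows from Plancherel's theorem, since $m(\zeta+jn\xi)\to v$ for every $\zeta$. It extends to general $\chi$ by approximation with trigonometric polynomials, because $\|h_n\|_2^2$ tends to $|A|$ times the mean of $|\chi|^2$. The functions in \eqref{osc} are bounded in every $L^q$, $1<q<\infty$, so interpolation proves the claim.

Choose $v_j=m(\xi_j)\in E(m)$ with $0\in\conv\{v_1,\dots,v_J\}$, and take a pair $(F,G)$ from Lemma \ref{example}. We copy it onto the unit cube one step at a time. Suppose that a set $A$ represents an atom of the filtration, and that the next step has the transforming coefficient $v_j$. Divide the circle into arcs with lengths proportional to the transition probabilities. Split $A$ according to the arc which contains $n\,\xi_j\cdot x$.

The increments of $F$ and $G$ on $A$ then have the form $h_n$ and $v_jh_n$. As $n\to\infty$, the relative measures of the pieces tend to the transition probabilities, and \eqref{osc} holds. There are finitely many splittings, and we choose $n$ large at each. We obtain simple functions $f$ and $\tilde f$, supported on the cube, with $\|T_mf-\tilde f\|_p$ arbitrarily small. On the cube, $(f,\tilde f)$ takes the same values as $(F_\infty,G_\infty)$, with probabilities as close to the original ones as we wish.

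Hence every point of $\conv\Gamma$ is a limit of positions $\Pi(K|f|,|T_mf|)$. By Lemma \ref{dual}(ii), the bound $\omega_p(\e)$ cannot be decreased. Since $\sup\Gamma_1=1$, the norm of $T_m$ equals $K$. \qed

\subsection{Multipliers of smaller norm: proof of Theorem \ref{main}(iii)}
Since $T_m^*=T_{\bar m}$, we may assume by duality that $p<2$. The set $E(m)$ is compact, possibly empty. After multiplying $m$ by a unimodular constant, we have $\re v>\theta$ on $E(m)$ for some $\theta>0$. By compactness there is $C_0$ such that $\re z\ge\theta-C_0(1-|z|^2)$ whenever $z=sm(\xi)$ with $0\le s\le1$ and $|\xi|=1$. Hence, for every $\eta>0$,
\begin{equation}\label{accr}
\langle T\phi,\phi\rangle\ge\theta\|\phi\|_2^2-C_0\,\mathcal N(\phi)^2,\qquad\phi\in L^2.
\end{equation}

Suppose that $T_m$ has norm $K$. Then there is a sequence of functions $f\in C_0^\infty$ and parameters $\eta$ such that $\|f\|_p=1$ and $\|F\|_p\to K$, where $F=T^\eta f$. We omit the index, and $o(1)$ refers to this sequence. The pairs $(K|f|,|F|)$ are admissible. So \eqref{omega} and Theorem \ref{const} give $\||F|-K|f|\|_p=o(1)$. By H\"older's inequality and \eqref{mellin},
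\begin{equation}\label{small}
\big\|r-p^*|f|\big\|_p=o(1),\qquad\int_0^\infty t^{p-3}\mathcal D(t)\,dt=o(1).
\end{equation}
We shall test \eqref{accr} on truncations of $f$. Put
\[
\phi_t=f1_{\{r\le t\}}+tf'1_{\{r>t\}},\qquad\psi_t=F1_{\{r\le t\}}.
\]

\begin{lemma}\label{trunc}
Along the sequence,
\[
\int_0^\infty t^{p-3}\big(\|T\phi_t-\psi_t\|_2^2+\mathcal N(\phi_t)^2\big)\,dt=o(1).
\]
\end{lemma}

\begin{proof}
Fix $0<\zeta\le1/(2p^*)$ and let
\[
S_t=\{|r-t|\le\zeta t\}\cup\{|f|/\zeta<t<r\}.
\]
With $g$ and $\Omega$ as in \eqref{deficit}, we estimate $e=|g-\phi_t|^2+|Tg-\psi_t|^2$ on four sets.
\begin{itemize}
\item On $\Omega^c\cap\{r\le t\}$ we have $e=0$.
\item On $\Omega\cap\{r>t\}$ we have $e=|g-tf'|^2+|Tg|^2$. The first term is at most $4t^2$, and outside $S_t$ we have $|f|/t\ge\zeta$.
\item On $\Omega^c\cap\{r>t\}$ we have $e=(t-|f|)^2+|F|^2\le2|F|^2$. If $r>(1+\zeta)t$, then $q_t\ge(r-t)|F|\ge\zeta|F|^2/2$. Otherwise the point belongs to $S_t$, and $e\le8t^2$.
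\item On $\Omega\cap\{r\le t\}$ we have $e\le6t^2+2|Tg|^2$. Outside $S_t$ we have $|q_t|\ge(t-r)^2\ge\zeta^2t^2$.
\end{itemize}
By \eqref{deficit}, $\int e\le6\zeta^{-2}\mathcal D(t)+8t^2|S_t|$ and $\mathcal N(g)^2\le\mathcal D(t)$. The triangle inequality now gives
\[
\|T\phi_t-\psi_t\|_2^2+\mathcal N(\phi_t)^2\le C\big(\zeta^{-2}\mathcal D(t)+t^2|S_t|\big)
\]
with an absolute constant $C$. Furthermore,
\[
p\int_0^\infty t^{p-1}|S_t|\,dt\le\big((1-\zeta)^{-p}-(1+\zeta)^{-p}\big)\|r\|_p^p+\int_{\{|f|<\zeta r\}}r^p.
\]
On the last set $r\le2(r-p^*|f|)$, so the last integral is $o(1)$ by \eqref{small}. The upper limit of the integral in the lemma is therefore $O(\zeta)$. Let $\zeta\to0$.
\end{proof}

Since $1\le\|r\|_p\le p^*$, the quantity
\[
\int_0^\infty t^{p-3}\|\phi_t\|_2^2\,dt=\int\Big(\frac{|f|^2r^{p-2}}{2-p}+\frac{r^p}p\Big)
\]
is bounded and is at least $1/p$. Put $I=\re\int F\bar f\,r^{p-2}$. Apply \eqref{accr} to $\phi_t$ and integrate against $t^{p-3}dt$. Lemma \ref{trunc} and the Cauchy--Schwarz inequality give
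\begin{equation}\label{pos}
\frac I{2-p}=\int_0^\infty t^{p-3}\langle\psi_t,\phi_t\rangle\,dt\ge\frac\theta p-o(1).
\end{equation}
Do the same with $\phi_{2t}-\phi_t$. The function $\psi_{2t}-\psi_t$ equals $F1_{\{t<r\le2t\}}$, and on this set $\phi_{2t}-\phi_t=(|f|-t)f'$. Hence
\begin{align*}
-o(1)&\le\int_0^\infty t^{p-3}\langle\psi_{2t}-\psi_t,\phi_{2t}-\phi_t\rangle\,dt\\
&=\re\int_{\R^d}F\,\overline{f'}\,r^{p-2}\int_{1/2}^1(|f|-sr)s^{p-3}\,ds\,dx\\
&=I\int_{1/2}^1(1-p^*s)s^{p-3}\,ds+o(1),
\end{align*}
where the last step uses \eqref{small} and H\"older's inequality. Since $p^*>2$, the last integral is negative. Thus $\limsup I\le0$, contrary to \eqref{pos}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
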